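# Genuine Modulational Instability and Breathers from Third-Order Dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Third-order dispersion (TOD) has been reported to add a high-gain band to the modulational instability (MI) spectrum of the nonlinear Schrödinger (NLS) equation with spatial dispersion. We derive a closed-form necessary and sufficient condition for sideband amplification in this model, valid for any dispersion law and any power, and find that the reported band is evanescent. TOD does create MI at normal dispersion. We obtain its exact lossless threshold and show that its gain can exceed the NLS maximum by any factor. At low power we also prove that the full equation has Akhmediev-type breathers in this band. They follow an explicit profile at all distances, up to a small ripple, and can deplete the pump almost completely.

## I. INTRODUCTION

A uniform wave in a nonlinear medium can hand its energy to perturbations that are at first too weak to be seen. This process, modulational instability (MI), occurs in water waves, plasmas and optical media [1–3]. It is often the first step from a continuous wave (CW) to a train of localized pulses.

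In optics, MI converts two pump photons into a Stokes and an anti-Stokes photon. In the NLS description the odd dispersion orders cancel from the phase mismatch, so that third-order dispersion (TOD) leaves the gain unchanged [4]. Higher even orders, in contrast, can open new bands [5]. The nonlinear stage is described by Akhmediev breathers (ABs) [6] or, approximately, by a three-wave truncation [7]. For the cubic Klein–Gordon equation, Schneider and Thorin recently proved that ABs approximate true solutions over any fixed interval of the slow evolution variable [8].

Near an exciton resonance in a semiconductor, spatial dispersion adds a second derivative along the propagation direction [9,10]. Tamilselvan *et al.* [11] combined it with TOD in the model

$$
i\Psi_z+\Lambda\Psi_{zz}+\frac s2\Psi_{tt}-i\delta_3\Psi_{ttt}+|\Psi|^2\Psi=0 . \tag{1}
$$

Here $\Lambda>0$ measures the spatial dispersion and $\delta_3$ the TOD. The values $s=1,0,-1$ give anomalous, zero and normal group-velocity dispersion (GVD). For $s=1$, Ref. [11] observed that TOD enters the imaginary part of the perturbation wave number. It reported a new band with about fifty times the usual gain, together with numerical evidence for breathers.

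A quartic stability relation of the same kind had been derived for arbitrary dispersion, and solved numerically, by Biancalana, Skryabin and Ortigosa-Blanch [12]. Both works count every complex root as gain. Amiranashvili and Tobisch extended the Lighthill criterion to four-wave interactions with arbitrary dispersion [13], and Amiranashvili and Bandelow studied backward sidebands [14].

In this paper we separate amplified from evanescent roots exactly, with no restriction on power or dispersion. This shows that the band of Ref. [11] provides no gain, and it locates the band in which TOD does cause MI. We then construct solutions of Eq. (1) that describe the nonlinear stage of this MI on the whole $z$ axis.

## II. MODULATIONAL INSTABILITY ANALYSIS

We begin with the dispersion relation of the CW. On a component $e^{-i\omega t}$, the time derivatives in Eq. (1) act as multiplication by $D(\omega)=-s\omega^2/2+\delta_3\omega^3$. In Secs. II A and II B, $D$ may be any real function. The CW $\sqrt P\,e^{i(\hat Kz-\hat\Omega t)}$ has

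$$
\hat K=\frac{n-1}{2\Lambda},\qquad n=\sqrt{1+4\Lambda[P+D(\hat\Omega)]}, \tag{2}
$$

and we assume $n>0$. The branch with $-n$ is its mirror image, since $e^{iz/2\Lambda}\Psi$ obeys an equation that is invariant under $z\to-z$.

At frequencies with $1+4\Lambda D<0$, the two branches are complex conjugates even for $P=0$. One of them increases with $z$, but it is only a wave decaying toward negative $z$. A complex wave number is therefore not sufficient evidence of gain.

### A. Linear stability analysis

To assign a direction to each wave we use the limiting-absorption form of the test of Sturrock and Briggs [15,16]. We replace $\sqrt P$ by $\sqrt P+a$, linearize, and give the perturbation a frequency-independent absorption $\alpha\ge0$:

$$
ina_z+\Lambda a_{zz}+[D(\hat\Omega+i\partial_t)-D(\hat\Omega)]a+P(a+a^*)+i\alpha a=0 . \tag{3}
$$

Let $a=a_1e^{i(Kz-\Omega t)}+a_2^*e^{-i(K^*z-\Omega t)}$ with real $\Omega$. For large $\alpha$ every wave decays away from its source, so roots with $\operatorname{Im}K>0$ are forward waves and the others are backward waves. We call the sideband *amplified* if a root crosses the real axis as $\alpha$ is lowered through positive values. Otherwise, any complex root at $\alpha=0$ still decays away from its source and is *evanescent*.

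We denote the even and odd parts of $D(\hat\Omega+\Omega)-D(\hat\Omega)$ by $D_e(\Omega)$ and $D_o(\Omega)$, and set

$$
x=\frac{2\Lambda K}{n},\qquad (p,\;m,\;2b,\;\gamma)=\frac{4\Lambda}{n^2}\,(P,\;D_e,\;D_o,\;\alpha),\qquad Q_\pm=1+m\pm2b .
$$

Equation (3) gives $f_+a_1=pa_2$ and $f_-a_2=pa_1$, where $f_\pm=(x\pm1)^2-Q_\pm-p\mp i\gamma$. Hence

$$
F\equiv f_+f_--p^2=(x^2-m-p)^2-(2x-2b-i\gamma)^2-p^2=0 . \tag{4}
$$

For $\gamma=0$, $s=1$ and $\hat\Omega=0$, this is the quartic of Ref. [11] up to the sign of $K$. For large $\gamma$ we have $x^4\simeq-\gamma^2$, so there is one root in each quadrant, and each has $|\operatorname{Re}x|>1$.

The crossings can be found exactly. For real $x$ we have $\operatorname{Im}F=4\gamma(x-b)$, so a root can meet the real axis only at $x=b$. We define

$$
W(\Omega)=\frac{\Lambda D_o^2}{n^2}-D_e,\qquad w=\frac WP , \tag{5}
$$

so that $b^2-m=pw$. The condition $F(b)=0$ then reads $p^2(w-1)^2+\gamma^2=p^2$, or $\alpha^2=W(2P-W)$. At this point $F_x=4bp(w-1)+4i\gamma\neq0$ and $F_\gamma=2\gamma$, which give

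$$
\operatorname{Im}\frac{dx}{d\gamma}=\frac{\gamma^2}{2[b^2p^2(w-1)^2+\gamma^2]}>0 .
$$

There is thus at most one crossing, and it carries a forward root into the lower half-plane as $\alpha$ decreases. This proves our first main result. *For any dispersion law and any power, the sideband $\Omega$ is amplified if and only if*

$$
\boxed{\,0<\frac{\Lambda D_o^2(\Omega)}{n^2}-D_e(\Omega)<2P\,}. \tag{6}
$$

*In this band a forward wave grows for every absorption $0<\alpha<\sqrt{W(2P-W)}$.*

For $\Lambda\to0$ we recover the NLS condition $0<-D_e<2P$. Odd dispersion enters only through $\Lambda D_o^2$, and it always acts like additional anomalous dispersion.

### B. Gain of the lossless medium

Part of the band (6) may grow only when $\alpha>0$, as in loss-induced MI [17]. We therefore examine $\alpha=0$ separately.

Write a nonreal root as $x=\xi-i\eta$ with $\eta>0$, so that $G=2|\operatorname{Im}K|=n\eta/\Lambda$. Put $2\rho=\xi^2-\eta^2-m-p$. The imaginary and real parts of Eq. (4) become

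$$
b=\xi(1-\rho),\qquad (1-\xi^2)(\eta^2+\rho^2)=\frac{p^2}{4}. \tag{7}
$$

These relations parametrize all complex roots and show that $|\xi|<1$. The choice $\rho=0$, possible for $|b|<1$, gives the exact value

$$
G=\frac{2P}{n\sqrt{1-b^2}}\qquad\text{at}\qquad w=1+\frac{p}{4(1-b^2)} . \tag{8}
$$

Equation (7) also bounds the gain. With $u=p/[2(1-\xi^2)]$ it gives $\eta^2+\rho^2=pu/2\le u^2$, and hence $\rho<u$. Substitution into $pw=b^2-m$ yields

$$
p(2-w)=(1-\xi^2)(u-\rho)(2-\rho-u).
$$

In the band (6) the left side is positive, so $u<2-\rho$. It follows that $\eta^2<p-p\rho/2-\rho^2\le p+p^2/16$. *Throughout the band, therefore,*

$$
G^2<\frac{4P}{\Lambda}+\frac{P^2}{n^2}. \tag{9}
$$

The numbers $Q_\pm$ give a simple way to recognize true gain. They are the squared wave numbers of the two sidebands of $e^{iz/2\Lambda}\Psi$, relative to that of the pump, in the linear medium obtained by freezing $|\Psi|^2$ at $P$. A sideband propagates if its $Q$ is positive and is cut off otherwise.

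Suppose first that $Q_\pm>0$. For $\gamma>0$, no root can lie on the half-line $x=1-i\eta$, $\eta\ge0$. Indeed, there $f_-=-(\eta^2+Q_-+p)+i\gamma$ has modulus larger than $p$. The equation $f_+=p^2/f_-$ would then give $|\operatorname{Im}f_+|<\gamma$, whereas $\operatorname{Im}f_+=-(4\eta+\gamma)$. Exchanging $f_+$ and $f_-$ excludes the half-line $x=-1-i\eta$.

The half-strip $|\operatorname{Re}x|<1$, $\operatorname{Im}x<0$ is empty at large $\gamma$, and it can thus be entered only through $x=b$. By Eq. (7), every growing root at $\gamma=0$ lies in this half-strip, so it must be the root that crossed. *When both sidebands propagate, every root with $\operatorname{Im}K<0$ is an amplified forward wave, and Eq. (6) holds with $|b|<1$.* We call this situation *lossless MI*.

Suppose next that a sideband is cut off. Consider a nonlinear slab embedded in the linear medium just described, which does not reflect the pump. Let $\zeta=nz/2\Lambda$ and $ae^{i\zeta}=E_+e^{-i\Omega t}+E_-^*e^{i\Omega t}$. Inside the slab,

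$$
E_\pm''+Q_\pm E_\pm+p\,(E_\pm+e^{\pm2i\zeta}E_\mp)=0,
$$

where primes denote $d/d\zeta$. Outside, the term proportional to $p$ is absent. Differentiation shows that $\operatorname{Im}(E_+^*E_+'+E_-^*E_-')$ is constant.

On each side of the slab, a bounded cut-off field is a decaying exponential or a constant, so it contributes nothing to this flux. The transmitted and reflected powers of the other sideband therefore add up to its incident power. If both sidebands are cut off, nothing is transmitted. *A lossless slab of any length gives no gain when a sideband is cut off.* This applies to every complex root outside the band (6), and it confirms their evanescent character by a direct power balance.

### C. Role of third-order dispersion

We take $\delta_3>0$, since $t\to-t$ reverses its sign. The setting of Ref. [11] is $s=1$ and $\hat\Omega=0$, for which

$$
W=\frac{\Omega^2}{2}+\frac{\Lambda\delta_3^2\Omega^6}{1+4\Lambda P}.
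$$

This function increases with $|\Omega|$ and with $\delta_3$. Thus TOD only narrows the conventional band and opens no other.

For the values $\Lambda=0.09$ and $P=10$ used in that work, the conventional peak is $2P/n\approx9.3$. Equation (9) limits the gain to about $21.6$ for every $\delta_3$. A growth rate fifty times the conventional one must therefore belong to an evanescent wave. In fact, already at $P=0$ and for $27\delta_3^2<2\Lambda$, the rate $2|\operatorname{Im}\hat K|$ has a hump at frequency $1/(3\delta_3)$, of height $\Lambda^{-1}[2\Lambda/(27\delta_3^2)-1]^{1/2}$. This hump moves inward and weakens as $\delta_3$ grows, which is the behavior reported for the new band.

The outcome is different when

$$
D_e=\frac{\Omega^2}{2},\qquad D_o=\delta_3\Omega^3 . \tag{10}
$$

This is the case $s=-1$, $\hat\Omega=0$. It also arises in the equation of Ref. [11] itself, with $s=1$, when the pump is placed at $\hat\Omega=1/(3\delta_3)$. Without either the TOD term or the spatial dispersion we would have $W<0$. With both, Eq. (6) gives one pair of detached bands, beginning at

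$$
|\Omega|=\Omega_0=\left(\frac{n^2}{2\Lambda\delta_3^2}\right)^{1/4}.
$$

Physically, the square root in Eq. (2) feeds $\delta_3^2$ into the even part of $\hat K$. Phase matching then becomes possible, as it does with higher even orders in fibers [5,12].

We now determine when these bands contain lossless MI. As $\Omega>0$ varies, the point $(b,m)$ follows the curve

$$
m^3=\frac{b^2}{\tau},\qquad \tau=\frac{n^2\delta_3^2}{2\Lambda}.
$$

Both sidebands propagate precisely when $m>2b-1$. At $\gamma=0$, the real roots of Eq. (4) are the solutions of

$$
m=h_\pm(x)\equiv x^2-p\pm\sqrt{4(x-b)^2+p^2}.
$$

The function $h_+$ is strictly convex. Setting $2(b-x)=p\tan\theta$, we find that its minimum $M(b)$ is attained at $x=\sin\theta$, with

$$
b=\sin\theta+\frac p2\tan\theta,\qquad M=\sin^2\theta+p(\sec\theta-1),\qquad 0\le\theta<\frac\pi2 . \tag{11}
$$

If $m\ge M$, each of $h_+$ and $h_-$ supplies two real roots, counted with multiplicity, so no complex root remains. When $m$ passes just below $M$, the double root on $h_+$ splits. It must become a complex pair, because $h_-\le h_+-2p$ cannot equal $m$ nearby.

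Equation (11) gives $dM/db=2\sin\theta$. Hence $M$ is convex with $M(0)=0$, and $M^3/b^2$ increases strictly from zero. Also, $1+M-2b$ decreases strictly from $1$ to $-p$. It vanishes at a single value $b_*$, given by Eq. (11) with

$$
(1-\sin\theta_*)^2=p\,(1+\tan\theta_*-\sec\theta_*) .
$$

Lossless MI requires $2b-1<m<M(b)$. This implies $b<b_*$ and $1/\tau<M(b_*)^3/b_*^2$. Conversely, if the last inequality holds, the curve crosses from $m>M$ to $m<M$ at some $b<b_*$. Just beyond that point there is a complex pair, and $Q_\pm>0$. Since $M(b_*)=2b_*-1$, we have our second main result. *For the dispersion (10) and at any power, TOD produces lossless MI if and only if*

$$
\boxed{\,\delta_3^2>\frac{2\Lambda}{n^2}\,\frac{b_*^2}{(2b_*-1)^3}\,}. \tag{12}
$$

The inequalities $M\le b^2$ and $(1-\sin\theta_*)^2\le p$ give $1-\sqrt p\le b_*\le1$. At low power the threshold is therefore $\tau>1$, which for $s=-1$ means $\delta_3^2>2\Lambda$. At zero GVD ($s=\hat\Omega=0$) there is no threshold, since $m=0$ falls below $M(b)$ as soon as $b>0$.

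Finally, let $P\to0$ with a limiting value $\tau>1$. The band shrinks to $\Omega_0$, where $b^4\to1/\tau$ and $Q_\pm\to(1\pm b)^2>0$. The roots tend to $b$, $b$ and $-b\pm2$, so the complex pair has $\xi\to b$. Equation (7) then shows that the value (8), which is attained in the band, is asymptotically the peak:

$$
G_{\max}=\frac{2P}{n}\,\frac{1+o(1)}{\sqrt{1-\tau^{-1/2}}}. \tag{13}
$$

The NLS gain never exceeds $2P$, whatever the dispersion. By choosing $\tau$ close to 1 and then $P$ small, one can make the TOD-induced gain exceed $2P$ by any factor.

## III. NONLINEAR EVOLUTION OF THE INSTABILITY

We now return to the cubic $D$ and seek solutions that are periodic in time. We write

$$
\Psi=\sqrt P\,e^{i(\hat Kz-\hat\Omega t)}\,U,\qquad U=\sum_{j\in\mathbb Z}U_j(\zeta)\,e^{-ij(\Omega t-b\zeta)} .
$$

Let $\kappa_j=1+bj$ and $d=4\Lambda\delta_3\Omega^3/n^2$. The squared wave number of harmonic $j$ is

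$$
Q_j=1+\frac{4\Lambda}{n^2}[D(\hat\Omega+j\Omega)-D(\hat\Omega)]=\kappa_j^2+d(j^3-j)-pwj^2 .
$$

Equation (1) is exactly equivalent to

$$
U_j''+2i\kappa_jU_j'+V_jU_j=pR_j(U),\qquad R_j=-\frac{\partial H}{\partial U_j^*}, \tag{14}
$$

$$
H(U)=\tfrac12\big\langle(|U|^2-1)^2\big\rangle-w\,(|U_1|^2+|U_{-1}|^2).
$$

Here $\langle\cdot\rangle$ is the average over one period, $V_j=0$ for $|j|\le1$, and $V_j=Q_j-\kappa_j^2$ otherwise. We also set

$$
g=\frac1{1-b^2},\qquad \lambda=\sqrt g\,(1-w),\qquad \chi=\frac{2(g-1)^2-3g}{4\sqrt g}.
$$

Our assumptions are

$$
|b|<1,\qquad (1-bl)^2<d\,(l^3-l)\quad(l=2,3,\dots),\qquad |\lambda|<1,\qquad \lambda\ne-\chi . \tag{15}
$$

For small $p$, the second condition makes the harmonics $j\le-2$ evanescent, while those with $j\ge2$ propagate. All constants below are independent of $p$ and $\zeta$. They are uniform on compact sets of parameters $(b,d,\lambda)$ satisfying Eq. (15).

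### A. Three-wave breather

Only the pump and its first two sidebands are resonant. We first keep only these amplitudes, denote them by $c_j$, and drop their second derivatives. Section III B justifies this step. With a dot denoting the derivative in $Z=p\zeta=2Pz/n$, we obtain

$$
2i\kappa_j\dot c_j=R_j(c),\qquad j=0,\pm1 . \tag{16}
$$

This is the integrable system of Cappellini and Trillo [7] with unequal weights $\kappa_j$, and it can be reduced in the same way. It conserves the flux $\sum\kappa_j|c_j|^2$, which we set to 1. We write

$$
c_0=\sqrt{1-y}\,e^{i\varphi},\qquad c_{\pm1}=\frac{A_\pm e^{i\varphi}}{\sqrt{1\pm b}},\qquad y=|A_+|^2+|A_-|^2,\qquad \mu=|A_+|^2-|A_-|^2 .
$$

Thus $y$ is the fraction of the flux in the sidebands. The vector $\mathbf A=(A_+,A_-)$ obeys $\dot{\mathbf A}=\mathbf f(\mathbf A)\equiv\frac i2\,\partial H/\partial\mathbf A^*$, where

$$
H=\tfrac12(S-y)^2+(1-y-w)S+g|A_+A_-|^2+2\sqrt g\,(1-y)\operatorname{Re}(A_+A_-)
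$$

and $S=g(y-b\mu)$. Both $H$ and $\mu$ are conserved. The eigenvalues at the CW, $\mathbf A=0$, have real parts $\pm\frac12\sqrt{g(1-\lambda^2)}$. The CW is therefore a saddle with two stable and two unstable real directions.

For $\mu=0$ and $\phi=\arg(A_+A_-)$, we find

$$
H=\sqrt g\,y\,[\lambda+\chi y+(1-y)\cos\phi],\qquad \dot y=\sqrt g\,y(1-y)\sin\phi . \tag{17}
$$

On the level $H=0$, this gives $\dot y^2=gy^2[(1-y)^2-(\lambda+\chi y)^2]$. Integration in the variable $1/y$ yields

$$
y_h=\frac{1-\lambda^2}{1+\lambda\chi+|\lambda+\chi|\cosh(G_0z)},\qquad G_0=\frac{2P}{n}\sqrt{g(1-\lambda^2)} . \tag{18}
$$

Let $\sigma=\operatorname{sgn}(\lambda+\chi)$. The peak conversion is

$$
y_0=\frac{1-\sigma\lambda}{1+\sigma\chi}\in(0,1). \tag{19}
$$

We denote by $\mathbf A_h$ the corresponding orbit through the real point $\mathbf A_h(0)=\sqrt{y_0/2}\,(1,-\sigma)$. It satisfies $\mathbf A_h(-Z)=\mathbf A_h^*(Z)$.

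Near this point, $y$ and $\mu$ are coordinates on the real plane $\mathbb R^2\subset\mathbb C^2$, and Eq. (17) gives $\partial_yH=\sigma\sqrt g\,y_0(1+\sigma\chi)\ne0$. Hence *the differentials $dH$ and $d\mu$ are independent on the real plane at $\mathbf A_h(0)$.*

### B. Breathers of the full equation

Equation (14) cannot be integrated as an initial-value problem, because its evanescent harmonics have unbounded growth rates. We handle them by the cutoff method of center-manifold theory [18]. To control the remaining harmonics we use reversibility and a sign-definite energy, an idea developed for modulating pulses and Klein–Gordon breathers [19,20].

*Construction of symmetric solutions.* Let $\|U\|^2=\sum(1+|j|)^3|U_j|^2$. This $H^{3/2}$ norm controls $\max|U|$, and the norm of a product is at most a constant times the product of the norms. Put $\varrho^2=9/(1-|b|)$. We multiply $R$ by a Lipschitz function of $\|U\|$ that equals 1 below $\varrho$ and 0 above $2\varrho$. The result, $\tilde R$, is bounded and globally Lipschitz.

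Let $q_j=\kappa_j$ for $|j|\le1$ and $q_j=|Q_j|^{1/2}$ otherwise. By Eq. (15), $q_j$ lies between two positive multiples of $(1+|j|)^{3/2}$ for small $p$. Choose real numbers $c_0^0,c^0_{\pm1}$ with $\sum\kappa_j(c_j^0)^2=1$, and set $c_j^0=0$ for $j\ge2$. Consider

$$
\begin{aligned}
U_j(\zeta)&=c_j^0+p\int_0^\zeta e^{-i\kappa_j(\zeta-\zeta_1)}\,\frac{\sin q_j(\zeta-\zeta_1)}{q_j}\,\tilde R_j(U(\zeta_1))\,d\zeta_1, && j\ge-1,\\
U_j(\zeta)&=-p\int_{-\infty}^{\infty}e^{-i\kappa_j(\zeta-\zeta_1)}\,\frac{e^{-q_j|\zeta-\zeta_1|}}{2q_j}\,\tilde R_j(U(\zeta_1))\,d\zeta_1, && j\le-2 .
\end{aligned} \tag{20}
$$

Fix $\epsilon>0$ with $2\epsilon\le q_j$ for all $j$ and all small $p$. In the norm $\sup_\zeta e^{-\epsilon|\zeta|}\|U(\zeta)\|$, the right side of Eq. (20) has Lipschitz constant $O(p)$. It therefore has a unique fixed point. This solution and its $\zeta$ derivative depend continuously on $c^0$, uniformly on bounded intervals. Uniqueness also gives the symmetry $U_j(-\zeta)=U_j^*(\zeta)$.

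Because of the factors $1/q_j$, the functions $U$, $U'$ and $U''$ are continuous in $H^3$, $H^{3/2}$ and $L^2$, respectively. They satisfy Eq. (14) wherever $\|U\|<\varrho$. Since $\tilde R$ is bounded, the parts of $U$ and $U'$ with $j\le-2$ have norm $O(p)$ for all $\zeta$.

*Bounds at all distances.* For small $p$ we have $\|U(0)\|<\varrho$. Consider the largest interval around $\zeta=0$ on which $\|U\|<\varrho$. There Eq. (14) conserves

$$
\mathcal E=\sum_j\big(|U_j'|^2+V_j|U_j|^2\big)+pH(U),\qquad
N=\sum_j\big[\kappa_j|U_j|^2+\operatorname{Im}(U_j^*U_j')\big].
$$

Their values at $\zeta=0$ are $\mathcal E=O(p)$ and $N=1+O(p^2)$. For $j\ge2$ and small $p$ we have $V_j\ge dj^3/2$. The only terms of $\mathcal E$ that can be negative are $pH=O(p)$ and those with $j\le-2$, whose sum is $O(p^2)$. Consequently,

$$
\sum_j|U_j'|^2+\sum_{|j|\ge2}|j|^3|U_j|^2=O(p). \tag{21}
$$

For $|j|\le1$ we now define $c_j=U_j+U_j'/(2i\kappa_j)$, so that

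$$
\kappa_j|c_j|^2=\kappa_j|U_j|^2+\operatorname{Im}(U_j^*U_j')+\frac{|U_j'|^2}{4\kappa_j}.
$$

Equation (21) and the conservation of $N$ give

$$
\|U-c\|=O(\sqrt p),\qquad \sum_{|j|\le1}\kappa_j|c_j|^2=1+O(p). \tag{22}
$$

Hence $\|U\|^2\le8/(1-|b|)+O(\sqrt p)$, which stays a fixed distance below $\varrho^2$. The interval is therefore the whole axis, and $U$ solves Eq. (14) everywhere. Iterating Eq. (20) gains $3/2$ derivatives each time, with at most polynomial growth in $\zeta$, so $U$ is smooth.

For $|j|\le1$, Eq. (14) reads $2i\kappa_j\dot c_j=R_j(U)$, and Eq. (22) gives $R_j(U)=R_j(c)+O(\sqrt p)$. Define $A_\pm=\sqrt{1\pm b}\,c_{\pm1}e^{-i\arg c_0}$ and $y=\kappa_1|c_1|^2+\kappa_{-1}|c_{-1}|^2$, and fix $y_0<y_1<y_2<1$. Wherever $y\le y_2$, the quantity $|c_0|^2=1-y+O(p)$ is bounded away from zero, and

$$
\dot{\mathbf A}=\mathbf f(\mathbf A)+O(\sqrt p). \tag{23}
$$

*Choice of the amplitudes at $z=0$.* It remains to choose $c^0$ so that the error in Eq. (23) never drives $\mathbf A$ away from $\mathbf A_h$. We use the following standard fact [21]. A linear system whose matrix converges to one with no eigenvalue on the imaginary axis has an exponential dichotomy on the half-line. Its stable space has the same dimension as that of the limit, and any complement may serve as the unstable space.

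We apply this to $\dot{\mathbf v}=\mathbf f'(\mathbf A_h)\mathbf v$ on $Z\ge0$, where $\mathbf f'$ is the real Jacobian. The quantities $dH(\mathbf v)$ and $d\mu(\mathbf v)$ are constant along its solutions, so they vanish on the two-dimensional stable space. By the independence shown in Sec. III A, the real plane is a complement of that space.

There is thus a Green operator $\mathcal G$, with kernel bounded by $Ce^{-\nu|Z-Z_1|}$ for some $\nu>0$, that maps each bounded forcing to the bounded solution with real $\mathbf v(0)$. For any continuous $\mathbf r$ with $\sup|\mathbf r|=O(\sqrt p)$, the equation

$$
\mathbf v=\mathcal G\big[\mathbf f(\mathbf A_h+\mathbf v)-\mathbf f(\mathbf A_h)-\mathbf f'(\mathbf A_h)\mathbf v+\mathbf r\big] \tag{24}
$$

has a unique solution with $\sup|\mathbf v|=O(\sqrt p)$, by contraction. The same difference estimate holds in the norm $\sup e^{-\nu Z/2}|\cdot|$. Therefore $\mathbf v(0)$ is continuous under locally uniform convergence of such forcings.

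Let $\mathbf A^0$ range over a small fixed closed disk in the real plane, centered at $\mathbf A_h(0)$. For each $\mathbf A^0$, solve Eq. (20) with

$$
c_0^0=\sqrt{1-|\mathbf A^0|^2},\qquad c^0_{\pm1}=\frac{A^0_\pm}{\sqrt{1\pm b}} .
$$

From this solution form $\mathbf r=\psi(y)[\dot{\mathbf A}-\mathbf f(\mathbf A)]$, where $\psi$ is a continuous cutoff equal to 1 for $y\le y_1$ and to 0 for $y\ge y_2$. By Eq. (23), $\mathbf r=O(\sqrt p)$ for all $Z$. It also depends continuously on $\mathbf A^0$, uniformly on bounded intervals.

For small $p$, the map $\mathbf A^0\mapsto\mathbf A_h(0)+\mathbf v(0)$ is then a continuous map of the disk into itself. Brouwer's theorem provides a fixed point. For this choice, $\mathbf A$ and $\mathbf A_h+\mathbf v$ have the same initial value, and both solve $\dot{\mathbf A}=\mathbf f(\mathbf A)+\mathbf r$ as long as $y\le y_1$. Since $|\mathbf A_h+\mathbf v|^2\le y_0+O(\sqrt p)<y_1$, they coincide for all $Z\ge0$. The symmetry of $U$ extends the estimate $\mathbf A=\mathbf A_h+O(\sqrt p)$ to $Z<0$.

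Together with Eq. (22), this proves our third main result. *Under the conditions (15) and for all sufficiently small $p$, Eq. (1) has a smooth exact solution*

$$
\Psi=\sqrt P\,e^{i\Phi(z)-i\hat\Omega t}\left[\sqrt{1-y_h(z)}+\sum_\pm\sqrt{\frac{y_h(z)}{2(1\pm b)}}\;e^{i\phi_\pm(z)\mp i\Omega t}+O(\sqrt p)\right]. \tag{25}
$$

*Here $\Phi$ and $\phi_\pm$ are real, $y_h$ is given by Eq. (18), and the bracket has period $2\pi/\Omega$ in $t$. The error bound holds uniformly on the whole $(z,t)$ plane.*

The solution emerges from the CW, forms one train of pulses and returns to the CW, up to a ripple of relative size $O(\sqrt p)$.

To apply this to the TOD-induced band, note that the dispersion (10) has $d=2b$. The second condition in Eq. (15) becomes $1+b^2l^2-2bl^3<0$. For $0<b<1$ the left side decreases with $l$, so it suffices to take $l=2$, which gives $b>(4-\sqrt{15})/2$. Since $b^4\to1/\tau$ as $P\to0$, the breathers exist at low power whenever

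$$
1<\tau<(8+2\sqrt{15})^4\approx6\times10^4 . \tag{26}
$$

Any $\lambda\in(-1,1)$ other than $-\chi$ can be selected by tuning $\Omega$ within the band.

If $|\chi|<1$, Eq. (19) gives $y_0\to1$ as $\lambda\to-\chi$. An example is $\tau=4$, for which $g=2$ and $\chi=-1/\sqrt2$. Taking $\lambda$ close to $1/\sqrt2$ and then $P$ small, we obtain exact solutions that convert a fraction of the pump flux arbitrarily close to one.

## IV. CONCLUSION

We have obtained an exact condition for sideband amplification in the NLS equation with spatial dispersion, for any temporal dispersion and any power. In the setting of Ref. [11], TOD only narrows the usual band, and the additional complex roots are evanescent. At normal GVD, TOD creates a new band. It has the exact lossless threshold (12), and its gain is not limited by the NLS value $2P$.

At low power, this instability gives rise to Akhmediev-type solutions of the full equation, which we control at all distances and which allow nearly complete pump depletion. We have not determined whether their residual ripple can vanish or whether they are stable. These questions, and the possibility of absolute instability when one sideband runs backward, remain open.
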